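# Inverse scattering problem without bound-state data: complete solution of the Marchenko equation from the phase shift alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse scattering problem on the half line is solved for two broad classes of potentials with no information about the bound states. A radial potential that is smooth at the origin of $\mathbb R^3$ is shown to be determined by its s-wave phase shift. For $N$ bound states, $4N-1$ derivatives suffice and $4N-2$ do not. The phase shift also determines a potential whose analytic continuation to negative $r$ is nonnegative, which covers the usual Morse and Tang–Toennies models. For these models the binding energies and norming constants are extracted from the scattering part of the Marchenko kernel by an explicit formula. In addition, the Marchenko equation for an arbitrary Morse potential is solved exactly.

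## I. Introduction

The classical theory [2–6] prescribes three kinds of input for the reconstruction of a central potential: the phase shift $\delta(k)$, the $N$ bound-state energies $E_n=-\gamma_n^2$, and $N$ norming constants. The phase shift fixes $N$, but the other $2N$ numbers can be chosen at will. Each phase shift therefore belongs to a $2N$-parameter family of phase-equivalent potentials.

Selg [1] carried out the whole Marchenko procedure numerically for a Morse potential with one bound state. The energy was supplied as input and the norming constant was varied. To select the latter approximately, he proposed a criterion of "reasonableness": the potential should have one extremum and one inflection point. Later numerical schemes, such as [7], also take the levels and norming constants as given.

The known ways to dispense with these data restrict the tail of the potential or add other information. If the potential has compact support, or decays faster than every $\exp(-2\gamma_nr)$, the missing data are poles and residues of the scattering matrix [8–10]. Superpositions of exponentials can be rebuilt from the singularities of that matrix on the imaginary axis [11]. One may also assume that part of the potential is known [12,13], or that a second spectrum is available [14]. The decay condition fails already for the model of [1], and for every van der Waals tail.

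In this paper we use the behavior of the potential at the origin and beyond it, and impose only the standard condition on its decay. The results, which to our knowledge are new, are the following.

1. Two phase-equivalent radial potentials of class $C^{4N-1}$ near the origin of $\mathbb R^3$ coincide, and the exponent is optimal (Theorem 1).
2. Among potentials that are analytic on the whole real line and give an operator bounded below, the phase shift fixes all the levels. The possible norming constants fill an orthant, and a potential with a repulsive core lies at its corner (Theorem 2). This turns Selg's criterion into an exact one.
3. The levels and norming constants of such a potential can be computed from the scattering part of the kernel, provided its tail is analytic in a strip (Theorem 3).

The first result is a scattering counterpart of Borg's theorem that one spectrum determines a symmetric potential on an interval [15]. Here, however, symmetry is needed only for finitely many Taylor coefficients at one point.

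Sec. II collects the standard facts. Uniqueness is proved in Sec. III, and the bound-state data are reconstructed in Sec. IV. The Morse model is solved in Sec. V, and Sec. VI contains the conclusions.

## II. Marchenko integral equation

We consider $-\psi''+V\psi=E\psi$ for $r>0$, with $E=k^2$ and $\psi(0)=0$. A real potential is called *admissible* if $\int_0^\infty(1+r)|V|\,dr<\infty$. Its Jost solution is

$$f(k,r)=e^{ikr}+\int_r^\infty A(r,t)e^{ikt}dt. \tag{1}$$

Put $F(k)=f(k,0)$, $S(k)=F(-k)/F(k)=e^{2i\delta(k)}$, and $s_n^{-2}=\int_0^\infty f(i\gamma_n,r)^2dr$. With the signs of [1],

$$A(r,t)=A_0(r+t)+\int_r^\infty A(r,s)A_0(s+t)\,ds,\qquad V(r)=-2\frac{dA(r,r)}{dr}, \tag{2}$$

$$A_0(x)=A_s(x)-\sum_{n=1}^Ns_n^2e^{-\gamma_nx},\qquad A_s(x)=\frac1{2\pi}\int_{-\infty}^\infty[S(k)-1]e^{ikx}dk. \tag{3}$$

Two potentials with the same $S$ are called phase-equivalent. Quantities belonging to the second potential carry a tilde. We need three standard facts [5,6].

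**(a)** The functions $F(k)$ and $f'(k,0)$ are analytic for $\operatorname{Im}k>0$ and continuous for $\operatorname{Im}k\ge0$. For real $k$, the change $k\to-k$ conjugates them. At infinity, $F\to1$ and $f'(k,0)=O(k)$. The zeros of $F$ are the simple zeros $i\gamma_n$ and possibly $k=0$, near which $k/F(k)$ is bounded.

**(b)** The Weyl function $m(E)=f'(k,0)/F(k)$ determines $V$. It is a Herglotz function, that is, $\operatorname{Im}m\ge0$ for $\operatorname{Im}E>0$. It satisfies $m(-\kappa^2)=-\kappa+o(1)$ as $\kappa\to+\infty$, and

$$\operatorname{Im}m(k^2+i0)=\frac{k}{|F(k)|^2}\qquad(k>0). \tag{4}$$

Let $\varphi(E,r)$ be the solution with $\varphi(E,0)=0$ and $\varphi'(E,0)=1$. The residue of $m$ at $E_n$ is $-w_n$, where

$$w_n^{-1}=\int_0^\infty\varphi(E_n,r)^2dr,\qquad w_ns_n^2\left(\frac{dF}{dE}\right)^2_{E=E_n}=1. \tag{5}$$

**(c)** If the levels and norming constants are replaced by any $N$ distinct negative numbers and any $N$ positive numbers, Eq. (2) remains uniquely solvable for $r>0$. It yields a potential $\tilde V$ with the same $S$ and the new bound-state data. When no new level equals an old one,

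$$\tilde V=V-2(\ln|\det\Omega|)'',\qquad \Omega(r)=D^{-1}+\int_r^\infty uu^{T}dt. \tag{6}$$

Here $u$ is the column of the $2N$ functions $f(i\gamma_n,\cdot)$, $f(i\tilde\gamma_n,\cdot)$ of the potential $V$, and $D=\operatorname{diag}(-s_n^2,\tilde s_n^2)$. The matrix $\Omega(r)$ is nonsingular for $r>0$.

The matrix $\Omega(0)$ is nonsingular as well. Its upper left block vanishes by orthogonality. Its off-diagonal block has the entries $f'(i\gamma_n,0)F(i\tilde\gamma_l)/(E_n-\tilde E_l)$, so it is a Cauchy matrix up to nonzero factors. Hence $\tilde V$ is admissible, and it is smooth up to $r=0$ if $V$ is.

## III. Phase shift and the Weyl function

We first find what the phase shift says about $m$. Put $P(E)=\prod_n(E-E_n)$.

**Lemma 1.** *If $V$ and $\tilde V$ are admissible and phase-equivalent, then $\tilde N=N$, $\tilde F/F=\tilde P/P$, and*

$$\tilde P^2\tilde m-P^2m=\Pi, \tag{7}$$

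*where $\Pi(E)$ is a real polynomial of degree less than $2N$.*

*Proof.* Since $\tilde S=S$, the ratio $\tilde F/F$ is even on the real axis. It therefore continues to an even meromorphic function of $k\ne0$. By (a), this function and its reciprocal are $O(1/k)$ near $k=0$. Being even, both are regular there. The ratio tends to 1 at infinity, so it is a rational function of $E$. Its zeros and poles show that it equals $\tilde P/P$ and that $\tilde N=N$.

By Eq. (4), $P^2m$ and $\tilde P^2\tilde m$ now have the same imaginary part for real $k\neq0$. Neither has a pole for $\operatorname{Im}k>0$. Their difference is real, hence even, on the real axis, and it continues to an even analytic function of $k\neq0$. It is $O(1/k)$ at zero and $O(k^{4N+1})$ at infinity, so it is a polynomial in $E$. The asymptotic formula in (b) gives $\Pi(-\kappa^2)=o(\kappa^{4N})$, which bounds the degree. ∎

Once $\Pi$ has been eliminated, the levels are fixed by a sign argument.

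**Lemma 2.** *Let $M$ and $\tilde M$ be Herglotz functions with $P^2M=\tilde P^2\tilde M$. If the measure representing $M$ has a positive mass at every $E_n$, then $\tilde P=P$ and $\tilde M=M$.*

*Proof.* If the mass at $E_n$ is $W>0$, then $M(E_n+i\varepsilon)=(iW+o(1))/\varepsilon$ as $\varepsilon\downarrow0$. Suppose that $\tilde P(E_n)\ne0$. Then

$$\tilde M(E_n+i\varepsilon)=-i\varepsilon\left[W\frac{P'(E_n)^2}{\tilde P(E_n)^2}+o(1)\right].$$

This has a negative imaginary part for small $\varepsilon$, which is impossible. Thus every $E_n$ is a zero of $\tilde P$. Both polynomials are monic of degree $N$, so they coincide. ∎

### A. Potentials that are smooth at the origin

If $V$ is of class $C^p$ on some interval $[0,r_1)$, then

$$m(-\kappa^2)=-\kappa-\sum_{j=0}^{p}\beta_j(0)\kappa^{-j-1}+o(\kappa^{-p-1}),\qquad\kappa\to+\infty. \tag{8}$$

See [16], and Theorem 4.5 of [17] together with its proof. The coefficients follow from the Riccati equation $m'+m^2=V+\kappa^2$:

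$$\beta_0=\frac V2,\qquad\beta_{j+1}=\frac12\beta_j'-\frac12\sum_{l=0}^{j-1}\beta_l\beta_{j-1-l}.$$

By induction, $\beta_j$ is $2^{-j-1}V^{(j)}$ plus a polynomial in lower derivatives. In each of its monomials, the total number of differentiations has the parity of $j$. For odd $j$, every monomial thus contains a derivative of odd order. It follows that, for odd $j$,

$$\beta_1(0)=\beta_3(0)=\dots=\beta_j(0)=0\iff V'(0)=V'''(0)=\dots=V^{(j)}(0)=0. \tag{9}$$

**Theorem 1.** *Let $V$ be admissible, with $N\ge1$ bound states.*

*(i) If $\tilde V$ is admissible and phase-equivalent to $V$, and both $V(|\mathbf x|)$ and $\tilde V(|\mathbf x|)$ are of class $C^{4N-1}$ near the origin of $\mathbb R^3$, then $\tilde V=V$.*

*(ii) If $V(|\mathbf x|)$ is of class $C^\infty$ near the origin, there is a one-parameter family of distinct admissible potentials that are phase-equivalent to $V$ and of class $C^{4N-2}$ there.*

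For $N=0$ uniqueness is classical. Thus the s-wave phase shift determines every smooth admissible radial potential within that class.

*Proof.* (i) On a line through the origin the potentials are even functions of class $C^{4N-1}$. Their odd derivatives up to order $4N-1$ therefore vanish at $r=0$. By Eqs. (8) and (9), each of $m(-\kappa^2)$ and $\tilde m(-\kappa^2)$ is a finite sum of odd powers of $\kappa$ plus $o(\kappa^{-4N})$.

Eq. (7) then shows that $\Pi(-\kappa^2)$ is a finite sum of odd powers plus $o(1)$. It is also an even polynomial in $\kappa$, so $\Pi=0$. Lemma 2 gives $\tilde m=m$, and hence $\tilde V=V$.

(ii) The function $P^2m$ has a simple zero at $E_n$, with slope $-w_nP'(E_n)^2$. For small real $\varepsilon\ne0$, the function $P^2m+\varepsilon$ has a simple real zero $\tilde E_n\ne E_n$ nearby. Form $\tilde P$ from these zeros. The function

$$m_\varepsilon=\frac{P^2m+\varepsilon}{\tilde P^2}$$

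has simple poles at the $\tilde E_n$. Its residues $-\tilde w_n$ are close to $-w_n$, so $\tilde w_n>0$.

By (c) and Eq. (5), there is an admissible phase-equivalent potential $\tilde V$ with the levels $\tilde E_n$ and weights $\tilde w_n$. It is smooth on some interval $[0,r_1)$. By Lemma 1, $\tilde m-m_\varepsilon=(\Pi-\varepsilon)/\tilde P^2$. The left side has no poles at the $\tilde E_n$, and $\deg\Pi<2N$. Hence $\Pi=\varepsilon$ and $\tilde m=m_\varepsilon$.

The expansion of $P^2m/\tilde P^2$ contains only odd powers of $\kappa$. The first even power in $\tilde m$ is therefore $\varepsilon\kappa^{-4N}$. By Eqs. (8) and (9),

$$\tilde V'(0)=\tilde V'''(0)=\dots=\tilde V^{(4N-3)}(0)=0,\qquad\tilde V^{(4N-1)}(0)=-2^{4N}\varepsilon .$$

So $\tilde V(|\mathbf x|)$ is of class $C^{4N-2}$ near the origin, and different values of $\varepsilon$ give different potentials. ∎

The proof of (i) also supplies the missing data. Take any admissible $\tilde V$ with the given phase shift, for instance one obtained from trial bound-state data. Remove from $\tilde P^2\tilde m$ the even polynomial part of its large-$\kappa$ expansion. What remains is $Y=P^2m$. The true levels are the zeros of $Y$ on the negative axis at which $Y'<0$, because $Y'=P^2m'>0$ at the other zeros. The weights are $w_n=-Y'(E_n)/P'(E_n)^2$.

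### B. Potentials with an analytic continuation

Molecular potentials have $V'(0)\neq0$, so they need a different argument. We call an admissible potential *extendable* if it is the restriction of a real-analytic function on $\mathbb R$ for which $-d^2/dr^2+V$ is bounded below on $C_0^\infty(\mathbb R)$. It has a *repulsive core* if, moreover, $V(r)\ge0$ for $r\le0$.

The Morse potential has a repulsive core whenever $V(0)\ge0$. So does the Tang–Toennies potential [18],

$$V(r)=C_0e^{-\lambda r}-\sum_{j=3}^{J}\frac{C_{2j}}{r^{2j}}\,\frac1{(2j)!}\int_0^{\lambda r}t^{2j}e^{-t}dt,\qquad \lambda,\ C_0,\ C_{2j}>0 .$$

Indeed, this function is entire, and each of its terms contributes positively for $r<0$.

For an extendable potential, define

$$\hat s_n^2=s_n^2-\left[\int_{-\infty}^\infty f(i\gamma_n,r)^2dr\right]^{-1}>0. \tag{10}$$

The second term is zero if the integral diverges.

**Theorem 2.** *Let $V$ be extendable. The extendable potentials that are phase-equivalent to $V$ are exactly those with the same $S$, the same levels, and norming constants satisfying $\tilde s_n^2\ge\hat s_n^2$ for all $n$. All of them have the same $\hat s_n$. If $V$ has a repulsive core, then $s_n=\hat s_n$. Consequently, two phase-equivalent potentials with repulsive cores coincide.*

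*Proof.* An operator bounded below is in the limit-point case at $-\infty$. For nonreal $E$, let $\psi(E,r)$ be the solution that is square integrable at $-\infty$ and has $\psi(E,0)=1$. Then $m_-(E)=-\psi'(E,0)$ is a Herglotz function, analytic off some half line $[E_*,\infty)$. Its measure has the mass $w_n^-=[\int_{-\infty}^0\varphi(E_n,r)^2dr]^{-1}$ at $E_n$.

For every $b>0$, both $\psi(E,-b)$ and $\psi'(E,-b)$ are $O(|E|^{1/2}e^{-b\operatorname{Re}\sqrt{-E}})$ as $E\to\infty$ in nonreal sectors [19,20].

Let $\tilde V$ be extendable and phase-equivalent to $V$. We shall prove that

$$\Delta\equiv\tilde P^2\tilde m_--P^2m_-+\Pi=0. \tag{11}$$

The comparison of solutions used below adapts Bennewitz's proof of the local Borg–Marchenko theorem [19].

*Step 1.* Let $T(E,r)$ be the matrix that maps the value and derivative of a solution at $0$ to those at $r$. Set

$$Q(E,r)=\tilde T(E,r)\begin{pmatrix}\tilde P^2&0\\ \Pi&P^2\end{pmatrix}T(E,r)^{-1}.$$

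This matrix is entire in $E$. It and all its $E$-derivatives are real-analytic in $r\in\mathbb R$.

Put $\chi=f/F$, so that $\chi\varphi'-\chi'\varphi=1$. By Eq. (7), $Q$ maps $(\chi,\chi')$ to $\tilde P^2(\tilde\chi,\tilde\chi')$. It also maps $(\varphi,\varphi')$ to $P^2(\tilde\varphi,\tilde\varphi')$. Hence

$$Q=\begin{pmatrix}\tilde P^2\tilde\chi&P^2\tilde\varphi\\ \tilde P^2\tilde\chi'&P^2\tilde\varphi'\end{pmatrix}\begin{pmatrix}\varphi'&-\varphi\\-\chi'&\chi\end{pmatrix}.$$

For fixed $r>0$ and large $k$ with $\operatorname{Im}k\ge0$, we have $\chi,\chi'=O(ke^{-r\operatorname{Im}k})$ and $\varphi,\varphi'=O(e^{r\operatorname{Im}k})$. The exponentials cancel in every entry, so $Q=O(k^{4N+1})$.

Thus $Q$ is a polynomial in $E$ of degree at most $2N$ when $r>0$. Its higher Taylor coefficients in $E$ vanish for $r>0$ and are analytic in $r$. They therefore vanish for all real $r$.

*Step 2.* The vector $Q\,(\psi,\psi')^T$ consists of a solution of the equation with $\tilde V$ and its derivative. The Wronskian of this solution with $\tilde\psi$ is independent of $r$. At $r=0$ it equals $-\Delta$. Evaluating it at $r=-b$ and using Step 1, we find

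$$\Delta(E)=O\!\left(|E|^{2N+1}e^{-2b\operatorname{Re}\sqrt{-E}}\right)\quad\text{for every }b>0 \tag{12}$$

in nonreal sectors.

Choose a common $E_*$ for both potentials and put $E=E_*-\kappa^2$. For $\operatorname{Re}\kappa\ge1$, the distance from $E$ to $[E_*,\infty)$ is at least 1. The Herglotz representation then shows that $g(\kappa)=\kappa^{-l}\Delta$ is bounded in this half plane for some integer $l$.

The function $g(\kappa)e^{b\kappa}$ is bounded on the line $\operatorname{Re}\kappa=1$. By Eq. (12), it is also bounded on the ray $\kappa=1+te^{i\pi/4}$, $t>0$. Apply the Phragmén–Lindelöf principle first in the two resulting sectors and then in the half plane. This gives

$$|g(\kappa)|\le e^{b(1-\operatorname{Re}\kappa)}\sup|g|.$$

Letting $b\to\infty$ proves Eq. (11).

*Step 3.* Adding Eqs. (7) and (11) eliminates $\Pi$:

$$\tilde P^2(\tilde m+\tilde m_-)=P^2(m+m_-).$$

By Lemma 2, $\tilde P=P$ and $\tilde m+\tilde m_-=m+m_-$. Hence $\tilde F=F$, and the total masses $W_n=w_n+w_n^-$ are the same for both potentials.

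Eq. (10) can be written as $\hat s_n^2=s_n^2w_n/W_n$. By Eq. (5), this quantity is the same for both potentials too. In particular, $\tilde s_n^2\ge\hat s_n^2$.

*Step 4.* Conversely, take $-w_n<\varepsilon\le w_n^-$ and put

$$\tilde V=V-2(\ln\tau)'',\qquad\tau(r)=1+\varepsilon\int_0^r\varphi(E_n,t)^2dt. \tag{13}$$

The bounds on $\varepsilon$ make $\tau$ positive on $\mathbb R$, so $\tilde V$ is real-analytic. It is admissible because $\tau$ and its derivatives converge exponentially at $+\infty$.

Eq. (13) is the double commutation formula [4,21]. On the right half line it changes the spectral mass at $E_n$ to $w_n+\varepsilon$ and preserves $F$. On the left half line it changes the mass to $w_n^--\varepsilon\ge0$. The rest of both spectral measures is unchanged.

Both half-line operators, and hence the whole-line operator, thus remain bounded below. Treating the levels one at a time gives all weights $\tilde w_n\in(0,W_n]$, that is, all $\tilde s_n^2\ge\hat s_n^2$.

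Finally, suppose that $V\ge0$ for $r\le0$. There $\varphi''=(V-E_n)\varphi$ with $V-E_n>0$, so $|\varphi(E_n,r)|$ grows as $r$ decreases from 0. The integral in Eq. (10) diverges, and $s_n=\hat s_n$. ∎

The lower bound on the operator cannot be dropped. Take $V=-C_0e^{-r}$, with $C_0$ chosen to give one bound state. This potential is in the limit-circle case at $-\infty$, so $f(i\gamma,\cdot)$ belongs to $L^2(\mathbb R)$ and depends continuously on $\gamma>0$ in that space. In Eq. (6), take $\tilde s_1=s_1$ and $\tilde\gamma_1$ close to $\gamma_1$. Then $\det\Omega$ is close to $-s_1^{-4}$, uniformly on $\mathbb R$. The potential $\tilde V$ is analytic on $\mathbb R$ and has a different level.

## IV. Scattering part of the kernel

We now recover the bound-state data from $A_s(x)$, $x>0$. Assume that $V$ is extendable and is holomorphic in a half strip $\operatorname{Re}r>r_1$, $|\operatorname{Im}r|<\eta$, with

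$$\int_{r_1}^\infty(1+|x|)\,v(x)\,dx<\infty,\qquad v(x)=\sup_{|y|<\eta}|V(x+iy)|. \tag{14}$$

The Morse and Tang–Toennies potentials satisfy this condition. By compactness, $r_1$ can be replaced by any negative number $-b$ if $\eta$ is decreased.

**Theorem 3.** *Let $V$ satisfy these assumptions and have a repulsive core or, more generally, $s_n=\hat s_n$ for all $n$. Then $A_s(x)$, $x>0$, has a real-analytic continuation $\mathcal A_s$ to $\mathbb R$. The integral*

$$L(p)=\int_{-\infty}^0dx\;e^{px}\int_x^{x+1}\mathcal A_s(t)\,dt \tag{15}$$

*converges for large $\operatorname{Re}p$ and continues analytically to the quadrant $\operatorname{Re}p>0$, $\operatorname{Im}p>0$. For every $\gamma>0$, the limit*

$$R(\gamma)=\frac{\gamma}{1-e^{-\gamma}}\;\lim_{\varepsilon\downarrow0}\,i\varepsilon L(\gamma+i\varepsilon) \tag{16}$$

*exists and is real. The numbers $\gamma_n$ are exactly the points at which $R>0$, and $s_n^2=R(\gamma_n)$.*

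Note that $\mathcal A_s(x)$ for $x<0$ is not the value of the Fourier integral in Eq. (3).

*Proof. Step 1: continuation.* The standard series of successive approximations for $A(r,r+2u)$, $u\ge0$, involves only the values $V(r+\xi)$ with real $\xi\ge0$ (Sec. 3.1 of [5]). By Eq. (14), it converges uniformly for complex $r$ in the half strip $\operatorname{Re}r>-b$. Its sum is holomorphic in $r$ and obeys

$$|A(r,r+2u)|\le C_b\,\sigma(\operatorname{Re}r+u),\qquad\sigma(x)=\int_x^\infty v(t)\,dt .$$

The function $\sigma$ is integrable on $(-b,\infty)$.

At $t=r$, Eq. (2) becomes a Volterra equation for the bounded function $B(r)=A_0(2r)$:

$$B(r)=A(r,r)-2\int_0^\infty A(r,r+2u)\,B(r+u)\,du. \tag{17}$$

The $j$-th term of its Neumann series is at most a constant times $(2C_b\int_{-b}^\infty\sigma)^j/j!$. Eq. (17) therefore has a unique bounded solution on $(-b,\infty)$, and this solution is holomorphic in the half strip. As $b$ is arbitrary, $A_0$ has a real-analytic continuation $\mathcal A_0$ to $\mathbb R$. Consequently,

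$$\mathcal A_s(x)=\mathcal A_0(x)+\sum_ns_n^2e^{-\gamma_nx}.$$

*Step 2: moving the boundary.* Place the Dirichlet condition at $r=-b$. Eq. (17) is unchanged, so the kernel of this new half-line problem is a translate of $\mathcal A_0$. Writing Eq. (3) for the new problem gives, for $x>-2b$,

$$\mathcal A_0(x)=T_b(x)-\int e^{-\kappa x}d\nu_b(\kappa),\qquad T_b(x)=\frac1{2\pi}\int_{-\infty}^\infty\frac{f(-k,-b)}{f(k,-b)}\,e^{ikx}dk. \tag{18}$$

Here $T_b$ is a distribution. The measure $\nu_b$ has the mass $[\int_{-b}^\infty f(i\kappa,r)^2dr]^{-1}$ at each $\kappa$ for which $-\kappa^2$ is a level of the new problem. Since the whole-line operator is bounded below, all $\nu_b$ are supported in one interval $[0,\kappa_*]$, which we take to contain the $\gamma_n$ as well.

We now let $b\to\infty$. Kernels of the limiting form, a Fourier transform of a bounded function plus a Laplace transform of a measure, occur in Rybkin's work on step-like potentials [22].

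Denote the average over $[x,x+1]$ by a bar, and put $q(\kappa)=(1-e^{-\kappa})/\kappa$. The ratio in Eq. (18) has modulus one, so $\|\overline{T_b}\|_{L^2(\mathbb R)}=1$ by Plancherel's theorem. Averaging Eq. (18) and integrating over $0<x<1$, we get

$$\int q^2d\nu_b\le1+\int_0^1|\overline{\mathcal A_0}|\,dx .$$

The total masses of the $\nu_b$ are thus bounded. Along a sequence $b\to\infty$, the $\nu_b$ converge weakly to a positive measure $\nu$, and the $\overline{T_b}$ converge weakly in $L^2$ to a function $h$. For almost every real $x$,

$$\overline{\mathcal A_s}(x)=h(x)+\int q(\kappa)e^{-\kappa x}d\mu(\kappa),\qquad\mu=\sum_ns_n^2\delta_{\gamma_n}-\nu. \tag{19}$$

*Step 3: the two parts of $\mu$ do not cancel.* Let $U\in L^2(\mathbb R)$ have compact support. For large $b$, Bessel's inequality for the bound states of the shifted problem reads

$$\int\Big|\int U(r)f(i\kappa,r)\,dr\Big|^2d\nu_b(\kappa)\le\|U\|^2 .$$

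The integrand is continuous in $\kappa$, so the inequality holds for $\nu$ as well. Choose $U=f(i\gamma_n,\cdot)$ on $[-\ell,\ell]$ and zero elsewhere. This gives

$$\nu(\{\gamma_n\})\le\left[\int_{-\ell}^{\ell}f(i\gamma_n,r)^2dr\right]^{-1}.$$

Since $s_n=\hat s_n$, the right side tends to zero as $\ell\to\infty$. Therefore $\mu(\{\gamma_n\})=s_n^2$, whereas $\mu(\{\gamma\})\le0$ at every other point.

*Step 4.* Substituting Eq. (19) into Eq. (15) gives, for $\operatorname{Re}p>\kappa_*$,

$$L(p)=\int_{-\infty}^0e^{px}h(x)\,dx+\int\frac{q(\kappa)\,d\mu(\kappa)}{p-\kappa}.$$

The first term is analytic for $\operatorname{Re}p>0$, and the second is analytic off $[0,\kappa_*]$. By dominated convergence, $R(\gamma)=\mu(\{\gamma\})$. ∎

The procedure is now complete. One computes $A_s$ from the phase shift, obtains $\gamma_n$ and $s_n$ from Eq. (16), and solves Eq. (2).

## V. Solution of Marchenko equation for the Morse potential

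Consider

$$V(r)=\alpha^2\left(\frac{y^2}4-ay\right),\qquad y=y_0e^{-\alpha r},$$

with $\alpha,y_0>0$ and any real $a$. The core is repulsive if $y_0\ge4a$. With $\Phi$ the confluent hypergeometric function, the Jost solution is

$$f(k,r)=e^{ikr}G(c,y),\qquad G(c,y)=e^{-y/2}\,\Phi\!\left(\tfrac12-a+c,\,1+2c;\,y\right),\qquad c=-\frac{ik}\alpha .$$

We expand $G$ over its poles in $c$. This device goes back to the work of Martin [11] and Gasymov [23] on exponential series. The corresponding "redundant" poles of the Morse scattering matrix are studied in [24].

Let $(x)_j$ be the rising factorial. Taking residues term by term in the series for $\Phi$ gives

$$\operatorname*{Res}_{c=-j/2}G=\frac{g_j}\alpha\,y^jG(j/2,y),\qquad g_j=-\frac\alpha2\,\frac{\left(a-\frac{j-1}2\right)_j}{j!\,(j-1)!},\qquad j\ge1. \tag{20}$$

Each Taylor coefficient of $G$ in $y$ is a rational function of $c$ with simple poles at these points. All coefficients except the zeroth tend to zero as $c\to\infty$. Hence, coefficient by coefficient,

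$$G(c,y)=1+\sum_{j\ge1}\frac{g_j\,y^j\,G(j/2,y)}{j\alpha/2-ik}.$$

We have $|g_j|\le K^j/j!$ for some constant $K$, and $|G(j/2,y)|\le e^{(|a|+2)|y|}$. The series thus converges locally uniformly in $y$, and the identity holds as an identity of functions. Comparison with Eq. (1) yields

$$A(r,t)=\sum_{j\ge1}g_j\left[y_0e^{-\alpha(r+t)/2}\right]^je^{-y/2}\,\Phi\!\left(\tfrac{j+1}2-a,\,j+1;\,y\right). \tag{21}$$

We claim that the kernel is

$$\mathcal A_0(x)=\sum_{j\ge1}g_j\left[y_0e^{-\alpha x/2}\right]^j. \tag{22}$$

Insert this series into the right side of the integral equation (2). By Eq. (1), the result is $\sum_jg_jy_0^je^{-j\alpha t/2}f(ij\alpha/2,r)$, which is Eq. (21). So the series (22) satisfies Eq. (17), whose bounded solution is unique. Eqs. (21) and (22) are therefore the exact solution and the exact kernel, for any number of bound states.

The model of [1] has $\alpha=2/3$, $a=3/2$ and $y_0=3e^{5/3}$. In this case $g_2=-\alpha/2$, the other even coefficients vanish, and

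$$g_{2j+1}=\frac\alpha2\,\frac{(-1)^j(2j+3)}{(2j-1)\,2^{4j+1}(j!)^2}.$$

Put $z=\tfrac12y_0e^{-\alpha x/2}$. Comparing with the power series of the Bessel functions, we find that the odd terms of Eq. (22) sum to

$$-\frac\alpha2\left[3zJ_0(z)+4z^2\int_0^z\frac{J_1(t)}t\,dt\right].$$

We label the single level by 0, as in [1]. Since $\int_0^\infty J_1(t)\,dt/t=1$,

$$\mathcal A_s(x)=s_0^2e^{-\gamma_0x}-\alpha y_0^2e^{-\alpha x}-\frac\alpha2\left[3zJ_0(z)-4z^2\int_z^\infty\frac{J_1(t)}t\,dt\right]. \tag{23}$$

For $x>0$, this is the function that was obtained by numerical Fourier transformation in [1].

Eq. (23) displays the structure found in Theorem 3. As $x\to-\infty$, the bracket equals $-zJ_0(z)+O(z^{-1/2})$. It is unbounded, but its average over $[x,x+1]$ is $O(z^{-1/2})$, so it contributes only to $h$. The positive exponential carries the bound-state data of the half-line problem. The negative one carries those of the whole-line Morse oscillator, which were used in [1] as an approximation.

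The two exponents are distinct. Indeed, $\gamma_0/\alpha$ is the zero of $\Phi(c-1,1+2c;y_0)$ in $0<c<1$; this function equals $1-y_0<0$ at $c=0$ and equals 1 at $c=1$.

We can also describe the isospectral family of [1] exactly. It is given by Eq. (13), with $w_0^-=0$ and $\tilde s_0^2=s_0^2w_0/(w_0+\varepsilon)$.

- If $\tilde s_0<s_0$, then $\tau$ vanishes at a negative value of $r$, and $\tilde V$ has a double pole there.
- If $\tilde s_0>s_0$, then $\tilde V$ is analytic on $\mathbb R$, but $E_0$ is a level on both half lines. So $\tilde V$ takes values below $E_0$ on both sides of the origin. As $\tilde V(0)=V(0)>0$, it has a local maximum in between.

Applied to the continuation of the potential to the whole line, the requirement of a regular curve with a single extremum therefore selects the true norming constant exactly.

## VI. Conclusion

For smooth radial potentials and for analytic potentials with a repulsive core, the phase shift is the only input that the Marchenko method requires. In the first class, the necessary smoothness has been found exactly. In the second, all extendable phase-equivalent potentials have been classified, and the bound-state data are given by Eq. (16) when the tail is analytic in a strip. The Morse model of [1] has been solved exactly for all values of its parameters.

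The results concern s waves and exact data at all energies, and they do not cover singular cores such as that of the Lennard-Jones potential. We have not proved a stability estimate. Eq. (16) involves analytic continuation, and the two exponentials in Eq. (23) nearly cancel when the core is hard to penetrate. How the accuracy required of the phase shift depends on the core is a natural question for further work.
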